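\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\excl}{\mathbin{{-}\mkern-6mu{<}}}
\newcommand{\wneg}{{\sim}}
\newcommand{\wbil}{\mathsf{wBIL}}
\newcommand{\sbil}{\mathsf{sBIL}}
\newcommand{\dbil}{\mathsf{dBIL}}
\newcommand{\biha}{\mathcal{BHA}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\BB}{\blacksquare}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
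\renewcommand{\phi}{\varphi}

\title{Which logics have an algebraic semantics over bi-Heyting algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deakin and Shillito proved that the variety of bi-Heyting algebras algebraizes the strong bi-intuitionistic logic $\sbil$, but is not an algebraic semantics for the weak logic $\wbil$. We settle the corresponding question for all extensions of $\wbil$, finitary or not. Exactly two consistent extensions have the whole variety as an algebraic semantics: $\sbil$ and the logic of dense elements. An extension has some class of bi-Heyting algebras as an algebraic semantics if and only if it is algebraizable. More generally, for any logic proving exactly one of $\top$ and $\bot$, every such semantics is an algebraization with a single equivalence formula. It follows that no proper sublogic of $\sbil$ has such a semantics, and neither does the logic preserving degrees of truth of any non-Boolean variety of bi-Heyting algebras. Finally, the existence of such a semantics is undecidable, already for extensions of $\wbil$ by one axiom.

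\vspace{0.2cm}
\noindent\textbf{Keywords:} abstract algebraic logic, bi-intuitionistic logic, algebraic semantics, algebraizability, undecidability
\end{abstract}

\section{Introduction}

The bi-intuitionistic language has, next to the intuitionistic connectives, an \emph{exclusion} $\excl$ which stands to disjunction as implication stands to conjunction. It therefore has two negations, $\neg\phi:=\phi\to\bot$ and $\wneg\phi:=\top\excl\phi$, and their composite $\Box\phi:=\neg\wneg\phi$ behaves as a necessity operator. The systematic study of this language, and of the variety $\biha$ of bi-Heyting algebras which interprets it, goes back to Rauszer~\cite{Rau74}. Gor\'e and Shillito~\cite{GorShi20} later separated two consequence relations in her work. They have the same theorems, but $\Box p$ follows from $p$ in the strong logic $\sbil$ and not in the weak logic $\wbil$.

Deakin and Shillito~\cite{DeaShi25} determined how these two logics relate to their algebras. They showed that $\sbil$ is algebraizable with respect to $\biha$, while $\wbil$ is equivalential, not finitely equivalential and not algebraizable. Their sharpest negative result~\cite[Theorem 4.27]{DeaShi25} is that no set of equations $\tau(x)$ makes $\biha$ a $\tau$-algebraic semantics for $\wbil$. It is modelled on a theorem of Moraschini about the local consequences of the modal logics $\mathsf K$, $\mathsf{K4}$ and $\mathsf{S4}$~\cite[Corollary 9.7]{Mor22}.

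Both proofs enlarge a Kripke countermodel, so they apply to logics whose models survive the enlargement. They do not tell us which logics \emph{do} have a semantics of the kind in question. One might expect many, since an algebraic semantics is in general much weaker than an algebraization~\cite{BloReb03,Mor22}. For example, by Glivenko's theorem~\cite{Gli29} the equation $\neg x=\bot$ makes Heyting algebras an algebraic semantics for classical logic, which is not algebraizable with respect to them.

We show that exclusion closes this gap. If a logic proves exactly one of $\top$ and $\bot$, and a class $\K\subseteq\biha$ is a $\tau$-algebraic semantics for it, then it is algebraizable with respect to the same $\K$ and $\tau$ (Theorem~\ref{thm:rigid}). Nothing else is assumed about the logic, the class or the equations. Hence an extension of $\wbil$ has an algebraic semantics consisting of bi-Heyting algebras exactly when it is algebraizable. The negative result for $\wbil$ then spreads to every proper sublogic of $\sbil$, and to every axiomatic extension of $\wbil$ which does not prove $p\lor\neg p$.

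For the class $\biha$ itself, which is the setting of~\cite{DeaShi25}, we obtain a complete list. The only consistent extensions of $\wbil$ having $\biha$ as an algebraic semantics are $\sbil$ and the logic $\dbil$ given by Glivenko's equation (Theorem~\ref{thm:two}). The latter is incomparable with $\sbil$, is also algebraizable with respect to $\biha$, and is axiomatised over $\wbil$ by two rules.

One would like a similarly explicit answer for arbitrary classes of bi-Heyting algebras. We prove that there is no effective one: it is undecidable whether the extension of $\wbil$ by a given axiom has such a semantics, or equivalently whether it is algebraizable (Theorem~\ref{thm:undec}). For arbitrary finite Hilbert calculi, Moraschini proved the undecidability of algebraizability~\cite{Mor18} and of the existence of an algebraic semantics~\cite{Mor22}. Here the base logic is fixed and only one axiom varies. Undecidability results for other properties, in the neighbouring setting of transitive tense logics, are given by Chen and Takahashi~\cite{CheTak26}. Unlike the results of~\cite{DeaShi25}, ours have not been formalised in a proof assistant.

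Sections~\ref{sec:aal} and~\ref{sec:biint} collect the background on algebraic and bi-intuitionistic logic. Section~\ref{sec:core} contains the two classification theorems. Section~\ref{sec:limits} treats subvarieties and undecidability. In Section~\ref{sec:aside} we check that the law governing exclusion cannot be dropped, and Section~\ref{sec:concl} concludes.

\section{Notions from abstract algebraic logic}\label{sec:aal}

We follow the terminology of~\cite{DeaShi25}, and refer to Font~\cite{Fon16} for details. A \emph{logic} $\LL$ is a substitution-invariant consequence relation $\vdash_\LL$, not necessarily finitary. It is \emph{consistent} if some formula is not a theorem. If ${\vdash_\LL}\subseteq{\vdash_{\LL'}}$, in the same language, then $\LL'$ is an \emph{extension} of $\LL$ and $\LL$ is a \emph{sublogic} of $\LL'$. The \emph{axiomatic extension} $\LL+\Sigma$ allows all substitution instances of members of $\Sigma$ as extra premises. An \emph{$\LL$-filter} of an algebra $A$ is a set $F\subseteq A$ such that, whenever $\Gamma\vdash_\LL\phi$, every valuation sending $\Gamma$ into $F$ sends $\phi$ into $F$. We write $\vDash_\K$ for the equational consequence of a class $\K$.

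\begin{definition}
Let $\K$ be a class of algebras and $\tau(x)$ a possibly infinite set of equations in one variable. The logic $\Log(\K,\tau)$ is defined by
\[
\Gamma\vdash\phi\quad\text{iff}\quad\tau(\Gamma)\vDash_\K\tau(\phi),
\]
and $\K$ is called a \emph{$\tau$-algebraic semantics} for it. We write $\tau(A)$ for the set of solutions of $\tau$ in an algebra $A$.
\end{definition}

\begin{definition}[Blok and Pigozzi~\cite{BloPig89}]\label{def:alg}
A logic $\LL$ is \emph{algebraizable with respect to $\K$}, with \emph{defining equations} $\tau(x)$ and \emph{equivalence formulas} $\Delta(x,y)$, if $\LL=\Log(\K,\tau)$ and, for all $A\in\K$ and $a,b\in A$,
\begin{equation}\label{eq:alg4}
a=b\quad\text{iff}\quad\Delta(a,b)\subseteq\tau(A).
\end{equation}
It is \emph{algebraizable} if this holds for some $\K$, $\tau$ and $\Delta$.
\end{definition}

These are conditions (ALG1) and (ALG4) of~\cite{DeaShi25}. They imply the other two conditions given there, namely
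\begin{equation}\label{eq:alg23}
\Theta\vDash_\K\epsilon=\delta\ \text{ iff }\ \Delta(\Theta)\vdash_\LL\Delta(\epsilon,\delta),
\qquad\qquad x\dashv\vdash_\LL\Delta(\tau(x)).
\end{equation}
We also use the fact that every extension of an algebraizable logic is algebraizable~\cite[Chapter 3]{Fon16}.

\section{Bi-intuitionistic logics and their models}\label{sec:biint}

From now on the language is $\{\top,\bot,\land,\lor,\to,\excl\}$, with $\neg$, $\wneg$ and $\Box$ as in the introduction. The \emph{depth} $d(\phi)$ of a formula is the maximal number of nested occurrences of $\to$ and $\excl$ in it.

\subsection{Algebras and posets}

A \emph{bi-Heyting algebra} is a Heyting algebra, with bounds $0$ and $1$, expanded by an operation satisfying
\[
a\excl b\leq c\quad\text{iff}\quad a\leq b\lor c.
\]
These algebras form a variety $\biha$. In each non-trivial member, $\{0,1\}$ is a copy of the two-element algebra $\mathbf 2$. An element $a$ is \emph{dense} if $\neg a=0$. The dense elements form a lattice filter, and an element of the form $\neg b$ is dense only if it is $1$.

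The upsets of a poset $X$ form a bi-Heyting algebra $\Up(X)$, where
\[
U\to V=X\setminus\dn(U\setminus V),\qquad U\excl V=\up(U\setminus V).
\]
Here $U$ is dense iff $\dn U=X$. A map $f:X\to Y$ is a \emph{bounded morphism} if $f(\up w)=\up f(w)$ and $f(\dn w)=\dn f(w)$ for all $w\in X$. The following facts are standard; see for instance~\cite[Section 3]{BadKowOlk26}.

\begin{proposition}\label{prop:dual}
Every bi-Heyting algebra embeds into some $\Up(X)$, and every finite one is isomorphic to some $\Up(X)$. If $f:X\to Y$ is a bounded morphism, then $f^{-1}:\Up(Y)\to\Up(X)$ is a homomorphism, which is injective when $f$ is onto. For finite $X$ and $Y$, all embeddings $\Up(Y)\to\Up(X)$ arise in this way.
\end{proposition}

Two points of a poset are \emph{neighbours} if they are distinct and comparable. Distance, diameter and connected components always refer to this graph. The first part of the next lemma is a simple form of the bounded bisimulation lemma~\cite[Lemma 3.9]{DeaShi25}.

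\begin{lemma}[Locality]\label{lem:local}
Let $X$ be a poset, $w\in X$ and $U,V\in\Up(X)$.
\begin{enumerate}
\item If $\phi(x)$ is a formula and $U,V$ agree on the points within distance $d(\phi)$ of $w$, then $w\in\phi(U)$ iff $w\in\phi(V)$.
\item If $w\in\Box^nU$, then $U$ contains every point within distance $n$ of $w$. Moreover $\Box^nX=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is an induction on $\phi$, since the clauses for $\to$ and $\excl$ at $w$ mention only points comparable with $w$. For the second, note that $\Box U=X\setminus\dn\up(X\setminus U)$. So $\Box X=X$, and if $w\in\Box U$ then all points comparable with $w$ lie in $U$. Now use induction on $n$.
\end{proof}

\subsection{The weak and the strong logic}

A \emph{model} is a poset $X$ with a valuation in $\Up(X)$, and a point \emph{forces} a formula if it belongs to the value of that formula. By the completeness theorems of~\cite{GorShi20}, see~\cite[Theorem 3.10]{DeaShi25}, the two logics can be described as follows.
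\begin{itemize}
\item $\Gamma\vdash_\wbil\phi$ iff, in every model, each point forcing $\Gamma$ forces $\phi$.
\item $\Gamma\vdash_\sbil\phi$ iff, in every model where all points force $\Gamma$, all points force $\phi$.
\end{itemize}
We need three more facts~\cite[Lemma 3.2, Theorem 4.15, Lemma 4.18]{DeaShi25}. First, $\wbil$ has the \emph{deduction theorem}: $\Gamma,\phi\vdash\psi$ iff $\Gamma\vdash\phi\to\psi$. Its axiomatic extensions inherit this property. Second, $\sbil=\Log(\biha,\{x=\top\})$. Third, the $\wbil$-filters of a bi-Heyting algebra are its lattice filters.

\section{The logics with a bi-Heyting semantics}\label{sec:core}

We first allow arbitrary classes of bi-Heyting algebras, and then turn to the whole variety.

\begin{definition}
A \emph{bi-Heyting semantics} for a logic $\LL$ is a pair $(\K,\tau)$ with $\K\subseteq\biha$ and $\LL=\Log(\K,\tau)$.
\end{definition}

Given $\tau$, put $T_\tau=\{\epsilon\leftrightarrow\delta\mid(\epsilon=\delta)\in\tau\}$. In a bi-Heyting algebra $A$ we have $a\in\tau(A)$ iff $t(a)=1$ for all $t\in T_\tau$.

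\subsection{Bi-Heyting semantics are algebraizations}

As in~\cite{DeaShi25}, we exploit the fact that an equation sees only a bounded distance. We use it as follows: an equation which fails at the empty upset can hold only at upsets which come close to every point.

\begin{theorem}\label{thm:rigid}
Let $(\K,\tau)$ be a bi-Heyting semantics for a logic $\LL$, where $\K$ has a non-trivial member. The following are equivalent.
\begin{enumerate}
\item Exactly one of $\top$ and $\bot$ is a theorem of $\LL$.
\item $\LL$ is algebraizable with respect to $\K$, with defining equations $\tau$ and a single equivalence formula.
\item $\LL$ is algebraizable with respect to $\K$.
\end{enumerate}
For every sufficiently large $n$, the formula in (2) can be taken to be $\Box^n(x\leftrightarrow y)$ if $\top$ is a theorem, and $\neg\Box^n(x\leftrightarrow y)$ if $\bot$ is.
\end{theorem}

\begin{proof}
Since $\mathbf 2$ embeds into each non-trivial member of $\K$, we have $\vdash_\LL\top$ iff $1\in\tau(\mathbf 2)$, and $\vdash_\LL\bot$ iff $0\in\tau(\mathbf 2)$.

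($1\Rightarrow2$) Suppose first that $\tau(\mathbf 2)=\{1\}$. Choose $t\in T_\tau$ with $t(0)=0$ in $\mathbf 2$, and hence in every bi-Heyting algebra. Let $n\geq d(t)$. We claim that, for every $A\in\biha$ and $c\in A$,
\[
\Box^nc\in\tau(A)\quad\text{iff}\quad c=1.
\]
If $c=1$, then $\Box^nc=1\in\tau(A)$. Conversely, let $\Box^nc\in\tau(A)$. View $A$ as a subalgebra of some $\Up(X)$, and take any $w\in X$. Then $w\in t(\Box^nc)$ but $w\notin t(\emptyset)$. By Lemma~\ref{lem:local}(1), some point $w'$ within distance $d(t)$ of $w$ belongs to $\Box^nc$. As $w$ is within distance $n$ of $w'$, Lemma~\ref{lem:local}(2) gives $w\in c$. So $c=X$, and the claim is proved. Taking $c=a\leftrightarrow b$ yields~\eqref{eq:alg4}.

Suppose next that $\tau(\mathbf 2)=\{0\}$. Choose $t\in T_\tau$ with $t(1)=0$, and let $n>d(t)$. If $c=1$, then $\neg\Box^nc=0\in\tau(A)$. Conversely, let $\neg\Box^nc\in\tau(A)$. Comparing $t(\neg\Box^nc)=X$ with $t(X)=\emptyset$, we see that each $w\in X$ is within distance $d(t)$ of a point outside $\neg\Box^nc$. Hence it is within distance $d(t)+1$ of a point of $\Box^nc$. Again $c=X$, and~\eqref{eq:alg4} follows.

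($2\Rightarrow3$) is trivial.

($3\Rightarrow1$) Let $\tau'$ and $\Delta'$ witness algebraizability. Condition~\eqref{eq:alg4} passes to the subalgebra $\mathbf 2$. If $\tau'(\mathbf 2)$ were $\emptyset$ or $\{0,1\}$, the truth of $\Delta'(a,b)\subseteq\tau'(\mathbf 2)$ would not depend on $a,b$. So $\tau'(\mathbf 2)$ has exactly one element, and the first sentence of the proof applies to $\tau'$.
\end{proof}

In particular, if $\top$ is a theorem of $\LL$ and $\bot$ is not, then~\eqref{eq:alg23} gives
\begin{equation}\label{eq:inter}
x\dashv\vdash_\LL\{\Box^nt(x)\mid t\in T_\tau\}\qquad\text{for all sufficiently large }n.
\end{equation}
This applies to every consistent extension of $\wbil$ with a bi-Heyting semantics.

\begin{corollary}\label{cor:iff}
An extension of $\wbil$ has a bi-Heyting semantics if and only if it is algebraizable. In that case it has an equivalence formula of the form $\Box^n(x\leftrightarrow y)$.
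\end{corollary}

\begin{proof}
The inconsistent logic is algebraizable with respect to the trivial algebra. For consistent extensions, Theorem~\ref{thm:rigid} gives the implication from left to right and the last claim.

Conversely, let an extension $\LL$ of $\wbil$ be algebraizable with respect to $\K$, with equivalence formulas $\Delta$. Let $\epsilon=\delta$ be valid in $\biha$, and let $\chi\in\Delta$. The formulas $\chi(\epsilon,\epsilon)$ and $\chi(\epsilon,\delta)$ have the same value in every model, so $\chi(\epsilon,\epsilon)\vdash_\wbil\chi(\epsilon,\delta)$. By~\eqref{eq:alg23} the former is a theorem of $\LL$, hence so is the latter. Thus $\vdash_\LL\Delta(\epsilon,\delta)$, and $\K$ validates $\epsilon=\delta$ by~\eqref{eq:alg23}. Therefore $\K\subseteq\biha$.
\end{proof}

Each of the next two corollaries contains~\cite[Theorem 4.27]{DeaShi25}. The first concerns the logics below $\sbil$, whether or not they extend $\wbil$.

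\begin{corollary}\label{cor:below}
No proper sublogic of $\sbil$ has a bi-Heyting semantics.
\end{corollary}

\begin{proof}
Let $\LL$ be a sublogic of $\sbil$ with a bi-Heyting semantics $(\K,\tau)$. Then $\bot$ is not a theorem of $\LL$. Suppose that $\top$ is not one either. Choose $t\in T_\tau$ with $t(1)=0$, and put $k=d(t)$. By Lemma~\ref{lem:local}, no point of a poset lies in both $\Box^kU$ and $t(U)$. So $a\in\tau(A)$ implies $\Box^ka=0$, and therefore $x,\Box^kx\vdash_\LL\bot$. This rule fails in $\sbil$, as we see by substituting $\top$ for $x$.

Hence $\top$ is a theorem, and~\eqref{eq:inter} holds in $\LL$ and thus in $\sbil$. This says that, in every bi-Heyting algebra $A$, we have $a=1$ iff $a\in\tau(A)$. So $\LL=\Log(\K,\{x=\top\})$, which extends $\sbil$.
\end{proof}

The second concerns the local logics above $\wbil$. The \emph{logic preserving degrees of truth} of a variety $\V\subseteq\biha$ is given by: $\Gamma\vdash\phi$ iff $\V$ validates $\bigwedge\Gamma'\leq\phi$ for some finite $\Gamma'\subseteq\Gamma$. It extends $\wbil$, which is the case $\V=\biha$~\cite[Section 6]{DeaShi25}, and it has the deduction theorem.

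\begin{corollary}\label{cor:local}
If an extension of $\wbil$ has the deduction theorem and a bi-Heyting semantics, then it proves $p\lor\neg p$. The logic preserving degrees of truth of a variety $\V\subseteq\biha$ has a bi-Heyting semantics if and only if all members of $\V$ are Boolean.
\end{corollary}

\begin{proof}
We may assume that the extension is consistent. Take $n\geq1$ in~\eqref{eq:inter}. For each $t\in T_\tau$, the deduction theorem gives $\vdash x\to\Box^nt(x)$. Since $\Box^nt(x)$ is a negation, intuitionistic logic yields $\neg\neg x\vdash\Box^nt(x)$. By~\eqref{eq:inter} again, $\neg\neg x\vdash x$. Now substitute $p\lor\neg p$ for $x$.

This also proves the necessity in the second claim. If $\V$ consists of Boolean algebras, its logic is classical or inconsistent, and equals $\Log(\V,\{x=\top\})$.
\end{proof}

\subsection{The logic of dense elements is algebraizable}

We now introduce the second logic on our list.

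\begin{definition}
We put $\dbil:=\Log(\biha,\{\neg x=\bot\})$. Equivalently, $\Gamma\vdash_\dbil\phi$ iff $\{\neg\neg\gamma\mid\gamma\in\Gamma\}\vdash_\sbil\neg\neg\phi$.
\end{definition}

\begin{proposition}\label{prop:dbil}
The logic $\dbil$ is the least extension of $\wbil$ in which
\[
\neg\neg x\vdash x\qquad\text{and}\qquad\neg x\vdash\Box\neg x.
\]
It is algebraizable with respect to $\biha$ with equivalence formula $\Box(x\leftrightarrow y)$, and it is incomparable with $\sbil$.
\end{proposition}

\begin{proof}
Dense elements form a lattice filter, so $\dbil$ extends $\wbil$. The first rule holds since $\neg\neg\neg a=\neg a$, and the second since a dense negation equals $1$.

Let $\LL$ be an extension of $\wbil$ with both rules, and let $\Gamma\vdash_\dbil\phi$. Put $\Gamma^*=\{\Box^n\neg\neg\gamma\mid\gamma\in\Gamma,\ n\geq0\}$. All these formulas are negations, so repeated use of the second rule gives $\Gamma\vdash_\LL\Gamma^*$. If a point of a model forces $\Gamma^*$, then by Lemma~\ref{lem:local}(2) each $\neg\neg\gamma$ is forced throughout its connected component. That component is itself a model, so $\neg\neg\phi$ is forced there. Thus $\Gamma^*\vdash_\wbil\neg\neg\phi$, and the first rule gives $\Gamma\vdash_\LL\phi$.

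As $\Box(a\leftrightarrow b)$ is a negation, it is dense iff it is $1$, that is, iff $a=b$. This is~\eqref{eq:alg4}. Finally, the middle element $a$ of the three-element chain is dense, and satisfies $a\lor\neg a\neq1$ and $\Box a=0$. So $p\vdash\Box p$ holds in $\sbil$ but not in $\dbil$, while $\vdash p\lor\neg p$ holds in $\dbil$ but not in $\sbil$.
\end{proof}

\subsection{Only two extensions have $\biha$ as an algebraic semantics}

Our aim is to find all sets of equations which define a lattice filter in every bi-Heyting algebra. The main tool is a construction which transfers information from an arbitrary poset to an infinite zig-zag.

Order $\Z$ by letting $i\sqsubset j$ iff $i$ is even and $|i-j|=1$. Even numbers are then minimal and odd numbers maximal. For $e\in\{0,1\}$, let $R_e$ be the subposet $\{e,e+1,e+2,\dots\}$.

\begin{lemma}\label{lem:ray}
Let $X$ be a poset and $e\in\{0,1\}$. Let $B_e\subseteq X$ be a non-empty downset if $e=0$, and a non-empty upset if $e=1$. For $i\geq e$, put $B_{i+1}=\up B_i$ if $i$ is even and $B_{i+1}=\dn B_i$ if $i$ is odd. Give
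\[
W=\{(w,i)\in X\times R_e\mid w\in B_i\}
\]
the product order. Then the projections $\pi_1:W\to X$ and $\pi_2:W\to R_e$ are bounded morphisms, and $\pi_2$ is onto.
\end{lemma}

\begin{proof}
The sets $B_i$ increase with $i$. They are downsets for even $i$ and upsets for odd $i$. Both projections preserve the order, and $\pi_2$ is onto because $B_e\neq\emptyset$. Fix $(w,i)\in W$.

For $\pi_1$, let $w'\geq w$. If $i$ is odd, then $(w',i)$ belongs to $W$ and lies above $(w,i)$. If $i$ is even, the same is true of $(w',i+1)$. Dually, for $w'\leq w$ we use $(w',i)$ if $i$ is even and $(w',i+1)$ if $i$ is odd.

For $\pi_2$, we must lift the neighbours of $i$ in $R_e$. The neighbour $i+1$ is lifted by $(w,i+1)$. Suppose that $i>e$. If $i$ is odd, then $B_i=\up B_{i-1}$, so some $w'\leq w$ lies in $B_{i-1}$, and $(w',i-1)$ lies below $(w,i)$. If $i$ is even, some $w'\geq w$ lies in $B_{i-1}$, and $(w',i-1)$ lies above $(w,i)$.
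\end{proof}

\begin{theorem}\label{thm:filters}
Let $\tau(x)$ be a set of equations such that $\tau(A)$ is a lattice filter for every $A\in\biha$. Then $\tau$ is equivalent over $\biha$ to one of the equations
\[
x=\top,\qquad\neg x=\bot,\qquad x=x.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dual} it suffices to determine $\tau(A)$ for the algebras $A=\Up(X)$. Call an upset $U$ of $X$ \emph{designated} if $U\in\tau(\Up(X))$. We have three closure properties, by the hypothesis, Proposition~\ref{prop:dual} and Lemma~\ref{lem:local}(1) respectively.
\begin{enumerate}
\item[(D1)] The designated upsets of a poset form a filter.
\item[(D2)] If $f:X\to Y$ is a bounded morphism and $V\in\Up(Y)$ is designated, then so is $f^{-1}(V)$. The converse holds if $f$ is onto.
\item[(D3)] An upset $U$ is designated if, for every point $w$ and every $k$, some designated upset agrees with $U$ within distance $k$ of $w$.
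\end{enumerate}
We also use the foldings $f_m:\Z\to R_e$ given by $f_m(i)=e+|i-m|$, where $m$ has the parity of $e$. Each preserves parity and maps the neighbours of $i$ onto those of $f_m(i)$, so it is a bounded morphism.

\medskip\noindent
\emph{Claim 1. If some non-dense upset is designated, then all upsets of all posets are.}

Let $U\in\Up(X)$ be designated, with $\neg U\neq\emptyset$. Apply Lemma~\ref{lem:ray} with $e=1$ and $B_1=\neg U$. Both $B_1$ and $B_2=\dn B_1$ are disjoint from $U$, so
\[
\pi_1^{-1}(U)\subseteq\pi_2^{-1}(R_1\setminus\{1,2\}).
\]
By (D2), (D1) and (D2) again, $R_1\setminus\{1,2\}$ is designated. Pulling back along $f_m$, we find that $\Z\setminus\{m-1,m,m+1\}$ is designated for each odd $m$. Any finite subset of $\Z$ is disjoint from a finite intersection of these sets. By (D1) and (D3), the empty upset of $\Z$ is designated. Every poset has a bounded morphism to the one-point poset. So (D2) shows that the empty upset is designated in the one-point poset, and then in every poset. The claim follows by (D1).

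\medskip\noindent
\emph{Claim 2. If some proper upset is designated, then all dense upsets of all posets are.}

Let $U\in\Up(X)$ be designated, with $U\neq X$. Apply Lemma~\ref{lem:ray} with $e=0$ and $B_0=X\setminus U$. Then $\pi_1^{-1}(U)\subseteq\pi_2^{-1}(R_0\setminus\{0\})$, so $R_0\setminus\{0\}$ is designated as before. Pulling back along $f_m$, we find that $\Z\setminus\{m\}$ is designated for each even $m$. By (D1) and (D3), the set of odd numbers is designated. The parity map from $\Z$ onto the chain $C=\{0<1\}$ is a bounded morphism, so the upset $\{1\}$ of $C$ is designated.

Now let $V$ be a dense upset of any poset $Y$. Every point of the product $Y\times C$ lies below a point of the upset $V\times\{1\}$, and above a point outside it. Hence the characteristic function of $V\times\{1\}$ is a bounded morphism to $C$, and $V\times\{1\}$ is designated. By (D1), so is $V\times C$. The projection $Y\times C\to Y$ is a surjective bounded morphism, so $V$ is designated.

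\medskip
If Claim 1 applies, then $\tau$ is equivalent to $x=x$. If it does not but Claim 2 does, the designated upsets are exactly the dense ones. If neither applies, only the top elements are designated.
\end{proof}

We can now give the announced list.

\begin{theorem}\label{thm:two}
The consistent extensions of $\wbil$ which have $\biha$ as an algebraic semantics are exactly $\sbil$ and $\dbil$. The same holds with ``extensions of $\wbil$'' replaced by ``logics in which $\vdash\top$ and $x,x\to y\vdash y$''.
\end{theorem}

\begin{proof}
Both logics qualify. Conversely, suppose that the two rules hold in $\Log(\biha,\tau)$, and let $A\in\biha$. Then $\tau(A)$ contains $1$ and is closed under modus ponens. It is an upset because $a\leq b$ implies $a\to b=1$, and it is closed under meets because $a\leq b\to(a\land b)$. So Theorem~\ref{thm:filters} applies. Its three equations give $\sbil$, $\dbil$ and the inconsistent logic.
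\end{proof}

\section{The limits of the classification}\label{sec:limits}

We now ask whether Corollary~\ref{cor:iff} can be made as explicit as Theorem~\ref{thm:two}. Both results of this section use the following observation.

\begin{lemma}\label{lem:unique}
Let $\LL$ be a consistent algebraizable extension of $\wbil$, and let $X$ be a poset of finite diameter. Then $\Up(X)$ has at most one proper $\LL$-filter.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:iff}, $\LL$ has a bi-Heyting semantics $(\K,\tau)$. Take $n$ in~\eqref{eq:inter} at least as large as the diameter of $X$. Then $\Box^nV=\emptyset$ for every upset $V\neq X$. A proper $\LL$-filter contains $X$ and omits $\emptyset$, so by~\eqref{eq:inter} it equals $\tau(\Up(X))$.
\end{proof}

\subsection{Subvarieties carry arbitrarily many logics}

Theorem~\ref{thm:two} fails for subvarieties, and the exponent in Corollary~\ref{cor:iff} has no uniform bound. To see this we use Pixley's theorem~\cite[Chapter IV, \S10]{BurSan81}: if the ternary discriminator is a term operation of a finite algebra, then so is every operation preserving all subalgebras and all isomorphisms between subalgebras.

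\begin{proposition}\label{prop:fence}
Let $m=2n+1$, let $X_m$ be the subposet $\{0,\dots,m\}$ of $\Z$, and let $A_m=\Up(X_m)$. At least $|A_m|-1$ consistent extensions of $\wbil$ are algebraizable with respect to the variety generated by $A_m$. One of them is an axiomatic extension for which no $\Box^j(x\leftrightarrow y)$ with $j\leq n$ is an equivalence formula.
\end{proposition}

\begin{proof}
We first show that there is at most one bounded morphism $f$ from $X_m$ onto a given poset $Y$. We may assume that $|Y|>1$. The map $f$ preserves maximality and minimality, and no point of the connected poset $Y$ has both properties. So $f$ maps the neighbours of each $i$ onto the neighbours of $f(i)$. Hence $Y$ is a path, with minimal end $f(0)$ and maximal end $f(m)$. The walk $f(0),f(1),\dots$ starts at the only minimal end of $Y$ and turns back only at the ends, which determines it.

By Proposition~\ref{prop:dual}, every isomorphism between subalgebras of $A_m$ is therefore an identity map. The term $\eta=\Box^m(x\leftrightarrow y)$ takes the value $1$ if $x=y$ and $0$ otherwise, so $(\eta\land z)\lor(\neg\eta\land x)$ is the discriminator. By Pixley's theorem, the characteristic function $A_m\to\{0,1\}$ of any proper filter $F$ is given by a term $t_F$. Put $\LL_F=\Log(\{A_m\},\{t_F(x)=\top\})$, a consistent extension of $\wbil$.

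The subalgebras of $A_m$ are simple, so by J\'onsson's lemma each member of the variety generated by $A_m$ embeds into a power of $A_m$. This variety is thus an algebraic semantics for $\LL_F$ too, and Theorem~\ref{thm:rigid} applies. By Lemma~\ref{lem:unique}, the $|A_m|-1$ proper filters give distinct logics.

Finally let $F=\{U\mid m\in U\}$. The logic $\LL_F$ is finitary because $A_m$ is finite, and it has the deduction theorem because $m$ is maximal. So it is an axiomatic extension of $\wbil$. If $\Box^j(x\leftrightarrow y)$ were an equivalence formula for it, we would have $\Box^jx\vdash\Box^{n+1}x$, by taking $y=\top$. For $j\leq n$ this is refuted by $U=X_m\setminus\{0\}$, since $\Box^nU=\{m\}$ and $\Box^{n+1}U=\emptyset$.
\end{proof}

\subsection{Having a bi-Heyting semantics is undecidable}

By the theorem of Markov and Post~\cite{Pos47}, there is a finite semigroup presentation
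\[
\langle g_1,\dots,g_r\mid u_1=v_1,\dots,u_J=v_J\rangle
\]
for which equality of non-empty words is undecidable. Fix one, and let $S$ be the presented semigroup with an identity $1_S$ adjoined. Representing the generators by modal operators is a familiar device~\cite[Chapter 9]{Kra99}. The additional difficulty here is that an axiom must hold under all valuations. We therefore build a poset in which the action of $S$ can be recovered, uniformly, from \emph{any} non-empty proper set of maximal points.

\begin{definition}
Let $S'=\{s'\mid s\in S\}$ be a disjoint copy of $S$. The set $\Max$ of maximal points of the poset $P$ consists of $S\cup S'$ and new points $\ell_0,\ell_2,\ell_4,c,b,z_0,\dots,z_{r+3}$. All other points of $P$ are minimal, and they form the set $\Min$. They are the following subsets of $\Max$, each lying below exactly its own elements:
\begin{itemize}
\item $\ell_1=\{\ell_0,\ell_2\}$, $\ell_3=\{\ell_2,\ell_4\}$ and $\ell_5=\{\ell_4,c\}$;
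\item $\{c\}$ and $\{c,b\}$;
\item $\{z_i,z_{i+1}\}$ for $0\leq i\leq r+2$;
\item $\{c,z_i,s,(sg_i)'\}$ for $s\in S$ and $1\leq i\leq r$;
\item $\{c,z_{r+1},s,s'\}$ and $\{c,z_{r+2},s\}$ for $s\in S$, and $\{c,z_{r+3},1_S\}$.
\end{itemize}
We put $\ell_6=c$, and call the path $\ell_0,\dots,\ell_6$ the \emph{tail}.
\end{definition}

Every point outside the tail is within distance $4$ of $c$, and $z_0$ is the only such point at distance exactly $4$. So $P$ has diameter $10$.

To compute in $P$ we use \emph{graph terms}. These have two sorts, denoting subsets of $\Max$ and subsets of $\Min$. They are built from variables of the first sort, using intersection and complement within each sort, and the operation $N$ which sends a set to the set of its neighbours and so changes the sort.

\begin{lemma}\label{lem:translate}
For every graph term $\alpha(y_1,\dots,y_k)$ there is a formula $\alpha^*(y_1,\dots,y_k)$ with the following property. If $U_1,\dots,U_k\in\Up(P)$ and each $y_i$ is interpreted as $U_i\cap\Max$, then $\alpha$ denotes $\Max\cap\alpha^*(U_1,\dots,U_k)$ if it has the first sort, and $\Min\setminus\alpha^*(U_1,\dots,U_k)$ if it has the second.
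\end{lemma}

\begin{proof}
Leave variables unchanged. On arguments of the first sort, translate intersection by $\land$, and both complement and $N$ by $\neg$. On arguments of the second sort, translate intersection by $\lor$, and both complement and $N$ by $\wneg$. The claim follows by induction from these facts about an upset $V$. A maximal point lies in $\neg V$ iff it is outside $V$, and in $\wneg V$ iff it has a neighbour outside $V$. A minimal point lies outside $\wneg V$ iff it is in $V$, and outside $\neg V$ iff it has a neighbour in $V$.
\end{proof}

The next lemma is the reason for the tail and for the points $\{c\}$ and $b$.

\begin{lemma}\label{lem:extract}
There is a finite set $\Theta$ of graph terms of the first sort, in one variable, such that for every non-empty proper subset $Y$ of $\Max$ some $\theta\in\Theta$ satisfies $\theta(Y)=\{\ell_0\}$.
\end{lemma}

\begin{proof}
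Given $Y$, let $\equiv_0$ be the equivalence relation on $P$ with classes $Y$, $\Max\setminus Y$ and $\Min$. Let $w\equiv_{k+1}w'$ if $w\equiv_kw'$ and the two points have neighbours in the same $\equiv_k$-classes. Each $\equiv_{k+1}$-class is the intersection of a $\equiv_k$-class with sets $N(D)$ or their complements, where $D$ ranges over the $\equiv_k$-classes of the other sort. By induction there is a finite set $\Theta_k$ of terms, independent of $Y$, such that every $\equiv_k$-class is $\theta(Y)$ for some $\theta\in\Theta_k$. It therefore suffices to prove that $\{\ell_0\}$ is a $\equiv_{81}$-class.

We first show that $\equiv_{77}$ separates the points of the tail. Suppose not. As the tail has seven points, the restriction of $\equiv_k$ to it changes at most six times as $k$ grows. So for some $k\in\{0,11,\dots,66\}$ the relations $\equiv_k$ and $\equiv_{k+11}$ agree on the tail. Let $j\leq6$ be least such that $\ell_j\equiv_k\ell_i$ for some $i<j$, and put $Q=\{\ell_0,\dots,\ell_{j-1}\}$. The points of $Q$ are pairwise inequivalent under $\equiv_k$. Their neighbours lie in $Q\cup\{\ell_j\}$, so each of these neighbours is $\equiv_{k+11}$-equivalent to a point of $Q$.

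By induction on $\delta\leq10$, every point at distance $\delta$ from $\ell_0$ is $\equiv_{k+11-\delta}$-equivalent to a point of $Q$. Hence for each $w\in P$ there is a unique $f(w)<j$ with $w\equiv_k\ell_{f(w)}$, and in fact $w\equiv_{k+1}\ell_{f(w)}$. Consequently the neighbours of $w$ and the neighbours of $\ell_{f(w)}$ have the same image under $f$. Also, $f$ is even on $\Max$ and odd on $\Min$.

Apply this to $w=\ell_j$, for which $f(w)=i$. By parity $i\leq j-2$, so the neighbours of $\ell_i$ lie in $Q$. One of them has value $j-1$, whence $i=j-2$. Put $m=j-1$. We have shown that, for every $w\in P$,
\begin{center}
$f$ maps the neighbours of $w$ onto the neighbours of $f(w)$ in the path $0,1,\dots,m$.
\end{center}
As $f$ separates $Y$ from $\Max\setminus Y$, it takes two even values, so $m\geq2$. A point with only one neighbour must be sent to an end of the path. For the minimal point $\{c\}$, this forces $m$ to be odd and $f(c)=m-1$. For the maximal point $b$ it forces $f(b)=0$, and so $f(c)\leq2$. Therefore $m=3$ and $f(c)=2$. But then the values of $f$ along the tail must be $0,1,2,3,2,1,0$, giving $f(c)=0$. This contradiction shows that $\equiv_{77}$ separates the tail.

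Now suppose that $w\equiv_{81}\ell_0$ with $w\neq\ell_0$. Then $w$ is outside the tail, so a path of length at most $4$ joins it to $c$. Matching this path step by step from $\ell_0$, we find that $c$ is $\equiv_{77}$-equivalent to one of $\ell_0,\dots,\ell_4$, which is impossible.
\end{proof}

From $\{\ell_0\}$ we can in turn recover the semigroup.

\begin{lemma}\label{lem:action}
There are graph terms $o(y)$ and $h_1(y,y'),\dots,h_r(y,y')$ such that $o(\{\ell_0\})=\{1_S\}$ and $h_i(\{\ell_0\},Y')=(Y'\cap S)g_i$ for all $Y'\subseteq\Max$.
\end{lemma}

\begin{proof}
Starting from $y=\{\ell_0\}$, we obtain in turn
\begin{align*}
\{c\}&=N^6y\setminus N^4y, & \{z_0\}&=N^{10}y\setminus N^8y,\\
\{z_{i+1}\}&=N(N\{z_i\}\setminus N\{c\})\setminus\{z_0,\dots,z_i\}, & E_i&:=N\{z_i\}\cap N\{c\},\\
S&=NE_{r+2}\setminus\{c,z_{r+2}\}, & S'&=NE_{r+1}\setminus(S\cup\{c,z_{r+1}\}).
\end{align*}
Put $o=S\cap NE_{r+3}$. For $1\leq i\leq r$, the set $S'\cap N(E_i\cap N(S\cap y'))$ consists of the points $(sg_i)'$ with $s\in S\cap y'$. So we may take
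\[
h_i=S\cap N\bigl(E_{r+1}\cap N(S'\cap N(E_i\cap N(S\cap y')))\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:undec}
It is undecidable, given a formula $\phi$, whether $\wbil+\phi$ has a bi-Heyting semantics. Equivalently, it is undecidable whether $\wbil+\phi$ is algebraizable.
\end{theorem}

\begin{proof}
The two problems coincide by Corollary~\ref{cor:iff}. For $\theta\in\Theta$ define formulas $O^\theta(p)$, and $H^\theta_u(p,q)$ for non-empty words $u$, by
\[
O^\theta=o(\theta(p))^*,\qquad
H^\theta_{g_i}=\neg\neg\,h_i(\theta(p),q)^*,\qquad
H^\theta_{ug_i}=H^\theta_{g_i}(p,H^\theta_u(p,q)).
\]
Write $\BB$ for $\Box^{10}$. Given non-empty words $u$ and $v$, let $\rho^\theta(p,q)$ be
\[
\bigwedge_{j=1}^J\BB\bigl(H^\theta_{u_j}(p,q)\leftrightarrow H^\theta_{v_j}(p,q)\bigr)\ \land\ \neg\BB\bigl(H^\theta_u(p,O^\theta(p))\leftrightarrow H^\theta_v(p,O^\theta(p))\bigr).
\]
Using distinct variables $q_\theta$, put
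\[
\phi_{u,v}:=(p\lor\neg p)\land(\BB p\to\Box\BB p)\land\Bigl(\BB\neg p\lor\BB\neg\neg p\lor\bigvee_{\theta\in\Theta}\rho^\theta(p,q_\theta)\Bigr).
\]
This formula is computable from $u$ and $v$. It is valid in $\mathbf 2$, so the logic $\LL=\wbil+\phi_{u,v}$ is consistent. We show that $\LL$ is algebraizable if and only if $u=v$ in $S$.

\medskip
\emph{Suppose that $u=v$ in $S$.} We claim that $\vdash_\LL\BB\neg p\lor\BB\neg\neg p$. Otherwise some point $w$ of a model forces all substitution instances of $\phi_{u,v}$, but neither $\BB\neg p$ nor $\BB\neg\neg p$. We may assume that the underlying poset $X$ is connected. Let $A\subseteq\Up(X)$ be the algebra of values of formulas, and let $U$ be the value of $p$. By the second conjunct of the axiom, if $V\in A$ and $w\in\BB V$ then $w\in\Box^nV$ for all $n$. So, by Lemma~\ref{lem:local}(2), we have $w\in\BB V$ iff $V=X$.

There is a $\theta$ such that $w\in\rho^\theta(U,V)$ for all $V\in A$. Indeed, otherwise we could substitute a counterexample for each $q_\theta$ simultaneously, and refute the third conjunct at $w$. For this $\theta$, the maps $V\mapsto H^\theta_{g_i}(U,V)$ on $A$ satisfy the defining relations $u_j=v_j$, so they define a right action of $S$. Hence $H^\theta_u(U,V)=H^\theta_v(U,V)$ for every $V\in A$. The last conjunct of $\rho^\theta$ then has the value $\emptyset$, a contradiction.

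The claim gives $\neg p\vdash_\LL\Box\neg p$, since $\BB\neg\neg p$ entails $\neg\neg p$ and $\BB\neg p$ entails $\Box\neg p$ in $\wbil$. The first conjunct of the axiom gives $\neg\neg p\vdash_\LL p$. By Proposition~\ref{prop:dbil}, $\LL$ extends the algebraizable logic $\dbil$, and so it is algebraizable.

\medskip
\emph{Suppose that $u\neq v$ in $S$.} We claim that every maximal point of $P$ forces $\phi_{u,v}$ under every valuation. This is clear for the first conjunct. As $P$ has diameter $10$, the upset $\BB V$ is $P$ if $V=P$ and is empty otherwise, which settles the second.

For the third, let $U$ be the value of $p$ and put $Y=U\cap\Max$. If $Y=\emptyset$ then $\neg U=P$, and if $Y=\Max$ then $\neg\neg U=P$. In the remaining case, Lemma~\ref{lem:extract} provides $\theta\in\Theta$ with $\theta(Y)=\{\ell_0\}$. An upset of the form $\neg\neg V$ consists of the points $w$ with $\up w\cap\Max\subseteq V$. So Lemmas~\ref{lem:translate} and~\ref{lem:action} give, by induction on the non-empty word $\sigma$,
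\[
H^\theta_\sigma(U,V)=\{w\in P\mid\up w\cap\Max\subseteq(V\cap S)\sigma\}\qquad\text{for all }V\in\Up(P).
\]
Therefore $H^\theta_{u_j}(U,V)=H^\theta_{v_j}(U,V)$ for all $j$ and $V$. For $V=O^\theta(U)$ we have $V\cap S=\{1_S\}$. The only maximal point of $H^\theta_u(U,V)$ is then $u\in S$, and that of $H^\theta_v(U,V)$ is $v\in S$, so these two upsets differ. Hence $\rho^\theta$ has the value $P$ whatever the value of $q_\theta$, and the claim is proved.

It follows that $\{V\in\Up(P)\mid w\in V\}$ is a proper $\LL$-filter for every $w\in\Max$. These filters are pairwise distinct, so $\LL$ is not algebraizable by Lemma~\ref{lem:unique}.
\end{proof}

\section{Leaving bi-Heyting algebras}\label{sec:aside}

Blok and Rebagliato~\cite{BloReb03} showed that algebraic semantics are plentiful when the algebras are unconstrained. The following variant of their idea of duplicating elements shows that Corollary~\ref{cor:iff} depends on the residuation law for $\excl$, even if all the Heyting laws are kept.

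\begin{proposition}
Every extension $\LL$ of $\wbil$ has an $\{x\excl x=\bot\}$-algebraic semantics consisting of Heyting algebras with an additional binary operation.
\end{proposition}

\begin{proof}
Let $A$ be the free bi-Heyting algebra on the propositional variables. Formulas with the same image in $A$ are interderivable in $\wbil$, so each theory of $\LL$ is the preimage of a subset $F\subseteq A$. By substitution invariance, $\Gamma\vdash_\LL\phi$ iff, for each such $F$, every valuation in $A$ sending $\Gamma$ into $F$ sends $\phi$ into $F$.

Let $A_F$ be the Heyting algebra $A\times\mathbf 2$, where $(a,i)\excl(b,j)$ is defined to be $(a\excl b,0)$ if $a\in F$ and $(a\excl b,1)$ otherwise. The first projection is a homomorphism from $A_F$ onto $A$. Since $a\excl a=0$ in $A$, the solutions of $x\excl x=\bot$ in $A_F$ form exactly the preimage of $F$. So the algebras $A_F$ are the required semantics.
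\end{proof}

\section{Conclusion}\label{sec:concl}

Among the extensions of $\wbil$, the logics with an algebraic semantics consisting of bi-Heyting algebras are the algebraizable ones. This rules out every logic strictly below $\sbil$ and the local logic of every non-Boolean variety. Over the whole variety $\biha$ only three lattice filters are equationally definable, and they give $\sbil$, $\dbil$ and the inconsistent logic.

Over subvarieties the number of such logics is unbounded, and no algorithm recognises the axioms whose addition to $\wbil$ produces one. We have not determined which subvarieties of $\biha$ still satisfy the conclusion of Theorem~\ref{thm:filters}.

\end{document}
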